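# Keep the sample from the emptiest bucket: a short proof for k-median coresets in dynamic streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Frahling, Lang, Sohler and Yang showed that a $k$-median coreset can be computed in one pass over a stream of insertions and deletions of points of $[\Delta]^d$, in space $k\varepsilon^{-2}\,\mathrm{poly}(d\log\Delta)$. We give a short, self-contained proof. Points are hashed into buckets by their cells in random grids, and each bucket keeps a count and one sample. A sample is output if its bucket is the emptiest one containing it. The algorithm does not guess the optimal cost or identify heavy cells, and it needs no pseudorandom generator. It also gives positive weights and smaller size and space bounds.

## 1. Introduction

### The problem

Let $U=\{0,\dots,\Delta-1\}^d$, where without loss of generality $\Delta=2^L\ge2$, and let $N=|U|=2^{dL}$. A stream of insertions and deletions, fixed in advance, defines a set $P\subseteq U$. Only absent points are inserted, and only present points are deleted.

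A *center set* is a nonempty $Z\subseteq U$ with $|Z|\le k$. There are at most $N^k$ center sets. With Euclidean distances, put
$$\mathrm{cost}(P,Z)=\sum_{p\in P}\mathrm{dist}(p,Z),$$
and let $\mathrm{OPT}$ be the minimum cost of a center set. A weighted set $S$ is an *$\varepsilon$-coreset* if its weighted cost lies in $(1\pm\varepsilon)\,\mathrm{cost}(P,Z)$ for every center set $Z$. This is the setting of [1]. As there, hashing a point or adding it to a counter takes unit time; that is, machine words have $\Theta(dL)$ bits.

### Previous results

The main theorem of Braverman, Frahling, Lang, Sohler and Yang [1, Theorem 1.1] gives, in one pass and with probability $0.99$, an $\varepsilon$-coreset of size $O(kd^4L^4/\varepsilon^2)$. It uses $\tilde O(kd^7L^7/\varepsilon^2)$ bits, time $O(dL^2\log(dkL/\varepsilon))$ per update, and time $\mathrm{poly}(d,k,L,1/\varepsilon)$ for the output.

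Its proof uses a telescoping sum over a random quadtree, parallel guesses of OPT, an $\ell_2$ heavy-hitter sketch, a sparse-recovery structure and Nisan's generator. The weights can be negative. Nonnegative weights [1, Theorem 1.2] are obtained by a second, longer construction with $\tilde O(kd^8L^8/\varepsilon^2)$ bits.

The main alternative approach is that of Hu, Song, Yang and Zhong [2], stated for $k$-means. It guesses OPT, marks heavy quadtree cells from estimated counts, discards sparse levels, and implements a general sensitivity-sampling theorem by two-level sparse recovery. Esfandiari, Mirrokni and Zhong [3] use the same partition for capacitated clustering.

Two later works give incomparable guarantees. Cohen-Addad, Woodruff and Zhou [4] reduce the dependence on $L$, using two passes. Guo et al. [5] obtain space nearly linear in $kd$, even against adaptive streams, but output a cost oracle instead of a coreset and have a worse dependence on $\varepsilon$.

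### What is new

**Theorem.** *Let $\varepsilon\in(0,1/2)$ and $k\ge1$. There is a one-pass algorithm that outputs a positively weighted subset $S\subseteq P$ which is an $\varepsilon$-coreset with probability at least $1-1/(100N)$. In the worst case:*

- *$|S|=O(kd^3L^3/\varepsilon^2)$;*
- *the space, including all random bits, is $O(kd^5L^5/\varepsilon^2)$ bits;*
- *each update takes time $O(dL^2\log(dL/\varepsilon))$;*
- *the output is computed in time $\mathrm{poly}(d,k,L,1/\varepsilon)$.*

This implies both Theorem 1.1 and Theorem 1.2 of [1]. It also gives the version with failure probability $\rho$ [1, Theorem 3.6]. For $\rho\ge1/N$ this is immediate. For $\rho<1/N$ one stores $P$ in $N<1/\rho$ bits, as is done in [1].

The main contribution is the proof. One selection rule replaces the guesses of OPT and the identification of heavy cells. One facility-location argument, used only in the analysis, replaces the analysis of the quadtree.

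Several ingredients have earlier sources.

- Sampling inversely to the population of a grid cell is the density-biased sampling of Palmer and Faloutsos [6]. Related ideas drive [2] and the facility-location sketch of Czumaj et al. [7].
- Choosing the emptiest bucket comes from Count-Min [8].
- The sampler is a standard $\ell_0$-sampler (cf. [9]), analysed by inclusion–exclusion as in [10].
- The opening cost $\mathrm{OPT}/k$ is a standard device (cf. [11]), and our radii resemble those of Mettu and Plaxton [12].
- Splitting the error around approximate centers follows Chen [13] and Feldman and Langberg [14].

### Facts used

Besides Markov's inequality, we use three textbook facts.

* **Hashing** [15]. Let $M$ be prime. A uniformly random polynomial of degree at most $t$ over $\mathbb Z_M$ has $(t+1)$-wise independent uniform values. For uniformly random $\alpha\ne0$ and $\beta$ in $\mathbb Z_M$, the map $x\mapsto((\alpha x+\beta)\bmod M)\bmod m$ is *universal*: two distinct keys collide with probability at most $1/m$.
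* **Bonferroni.** The probability that none of a list of events occurs lies between any two consecutive partial sums of its inclusion–exclusion formula.
* **Bernstein.** If the $X_b$ are independent, $|X_b-\mathbb EX_b|\le K$ and $\sum_b\mathrm{Var}\,X_b\le V$, then
$$\Pr\Big[\Big|\sum_b(X_b-\mathbb EX_b)\Big|>\lambda\Big]\le2\exp\Big(-\frac{\lambda^2}{2V+2K\lambda/3}\Big).$$

## 2. The algorithm

We assume $k\le N$ and $1/\varepsilon\le N$, since otherwise we can store $P$ as an $N$-bit vector. We first obtain error $10\varepsilon$ and rescale at the end. Set
$$R=2dL+9,\qquad s=\lceil3000\,dR/\varepsilon^2\rceil,\qquad t=\lceil\log_2(1/\varepsilon)\rceil+3 .$$
Identify each vector of $\{0,\dots,2\Delta-1\}^d$ with the integer obtained by concatenating its coordinates in binary. Fix a prime $M>(2\Delta)^d$ with $O(dL)$ bits. All random choices below are independent.

**Tables.** For each level $i\in\{0,\dots,L\}$ we keep $R$ tables. Each table has:

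- a uniformly random shift $v\in\{0,\dots,2^i-1\}^d$, which defines $\mathrm{cell}(x)=2^i\lfloor(x+v)/2^i\rfloor$ coordinatewise;
- a universal hash function $h$ with $4k$ values;
- a universal hash function $g$ with $s$ values.

The table has $4ks$ buckets, and it puts $x$ into the bucket $\big(h(\mathrm{cell}(x)),\,g(x)\big)$. The *load* of a bucket is the number of points of $P$ in it.

**Buckets.** Each bucket has its own random polynomial $u$ of degree at most $t$ over $\mathbb Z_M$. For each $j$, it stores the number and the sum of its points $x$ for which $u(x)$ has bit length $j$, where $0$ has length $0$. An insertion or deletion therefore changes two counters per table.

At the end of the stream, adding up counters gives the load $n$. It also gives, for any $j$, the number and the sum of the points with $u(x)<2^j$. A nonempty bucket then *reports* at most one point:

- If $n=1$, it reports its point with weight $1$.
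- If $n\ge2$, it chooses $j\ge0$ with $q:=2^j/M\in(\frac1{2n},\frac1n]$. If exactly one of its points has $u(x)<2^j$, it reports that point with weight $1/\big(q(1-q)^{n-1}\big)$.

**Output.** The *home* of a point $p$ is the bucket of least load among the $(L+1)R$ buckets containing $p$, with ties broken by a fixed order of the tables.

> Output every point that is reported by its home, with the reported weight.

## 3. The output is a coreset

Let $W_p$ be the output weight of $p\in P$, with $W_p=0$ if $p$ is not output. Let $\ell_p$ be the load of the home of $p$. Homes and loads depend on the shifts and on $h,g$, but not on the polynomials.

Suppose first that $\mathrm{OPT}=0$, so that $|P|\le k$. At level $0$ the cells are single points, so in each such table $p$ is alone in its bucket with probability at least $3/4$. With probability at least $1-N4^{-R}$, every $\ell_p$ equals $1$, and the output is $P$ with unit weights.

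From now on assume $\mathrm{OPT}>0$, and put $\varphi=\mathrm{OPT}/k$.

### 3.1 The weights are nearly unbiased

**Lemma 1.** *Fix all shifts and all functions $h,g$. If $\ell_p=1$ then $W_p=1$. Otherwise $0\le W_p\le12(\ell_p-1)$ and $|\mathbb EW_p-1|\le\varepsilon$.*

*Proof.* The first claim is immediate, so let $n=\ell_p\ge2$. Since $(1-q)^{n-1}\ge(1-1/n)^{n-1}\ge1/e$, the weight is at most $2en\le12(n-1)$.

Say that $x$ *survives* if $u(x)<2^j$, which has probability $q$. Let $\pi$ be the probability that no other point of the bucket survives, given that $p$ does. Then $\mathbb EW_p=\pi/(1-q)^{n-1}$.

Given that $p$ survives, the other $n-1$ survival events are $t$-wise independent. By Bonferroni, both $\pi$ and $(1-q)^{n-1}$ lie between the partial sums of $\sum_m(-1)^m\binom{n-1}{m}q^m$ that end at $m=t-1$ and at $m=t$. So they differ by at most $\binom{n-1}{t}q^t\le1/t!$. Hence $|\mathbb EW_p-1|\le e/t!\le\varepsilon$. ∎

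### 3.2 Every point has a sparse ball

Choose a nonempty $F\subseteq U$, of any size, that minimizes
$$\mathrm{cost}(P,F)+\varphi|F|.$$
Assign each $p\in P$ to a nearest point $z_p\in F$. This partitions $P$ into clusters. Let $r_p=\|p-z_p\|$, and let $n_p$ be the size of the cluster of $p$. Comparing $F$ with an optimal center set $Z^*$ gives
$$\sum_{p\in P}r_p+\varphi|F|\le2\,\mathrm{OPT}.\tag{1}$$
Write $B(p,a)=\{x\in P:\|x-p\|\le a\}$, and define
$$a_p=\max\Big\{\frac{r_p}{3},\ \frac{\varphi}{8n_p}\Big\}.$$

**Lemma 2.** *For every $p\in P$, $|B(p,a_p)|\le\varphi/a_p$.*

*Proof.* Write $a=a_p$. Suppose $r_p=3a$. Every point of $B(p,a)$ is at distance at least $2a$ from $F$ and at most $a$ from $p$. Adding $p$ to $F$ would save at least $a|B(p,a)|$ and cost $\varphi$. By optimality, $a|B(p,a)|\le\varphi$.

Otherwise $r_p<3a$ and $a=\varphi/(8n_p)$. Let $y$ be any point of $F\setminus\{z_p\}$. Removing $z_p$ and sending its cluster to $y$ would save $\varphi$ and cost at most $n_p\|y-z_p\|$. Hence $\|y-z_p\|\ge\varphi/n_p=8a$. Every point of $B(p,a)$ is at distance less than $4a$ from $z_p$, so it belongs to the cluster of $p$. Thus $|B(p,a)|\le n_p\le\varphi/a$. ∎

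### 3.3 Every point has a light bucket

**Lemma 3.** *For each $p\in P$, with probability at least $1-2^{-R}$,*
$$\ell_p-1\le\frac{6d\varphi}{s\,a_p}.\tag{2}$$

*Proof.* Write $a=a_p$. Let $i\le L$ be the largest level whose cell diameter $(2^i-1)\sqrt d$ is at most $a$. It suffices to show that, in one table of level $i$, the load of the bucket of $p$ satisfies (2) with probability at least $1/2$.

Call a point $x\in P\setminus\{p\}$ *near* if $x\in B(p,a)$. Otherwise $x$ is not in the cell of $p$. In that case call it *central* if its cell contains a point of $Z^*$, and *stray* if not.

The central points occupy at most $k$ cells. With probability at least $3/4$, none of these cells collides under $h$ with the cell of $p$. Then no central point is in the bucket of $p$.

Next we count strays. If $i=L$, every point is near and there are none. If $i<L$, then $2^{i+1}\sqrt d>a$. A stray $x$ is separated by the grid from its nearest center $y\in Z^*$. By a union bound over the coordinates, this has probability at most
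$$\frac{\|x-y\|_1}{2^i}\le\frac{\sqrt d\,\|x-y\|}{2^i}\le\frac{2d\,\|x-y\|}{a}.$$
So the expected number of strays is at most $2d\,\mathrm{OPT}/a=2dk\varphi/a$.

Given the shift, a stray joins the bucket of $p$ with probability at most $1/(4ks)$. A near point does so with probability at most $1/s$. By Lemma 2, the expected number of near and stray points in that bucket is at most
$$\frac{\varphi}{as}+\frac{2dk\varphi}{4ksa}\le\frac{3d\varphi}{2as}.$$
By Markov's inequality, their number is at most $6d\varphi/(as)$ with probability at least $3/4$. This event and the absence of central points hold together with probability at least $1/2$. ∎

### 3.4 Concentration

With probability at least $1-N2^{-R}$, (2) holds for all $p\in P$. Fix shifts and functions $h,g$ for which it does. Only the polynomials remain random, and they are independent across buckets.

Let $P'=\{p\in P:\ell_p\ge2\}$ and $\gamma=\varepsilon^2/(5R)$. Points outside $P'$ have $W_p=1$. For $p\in P'$, Lemma 1 and (2) give $W_p\le72d\varphi/(sa_p)$. Since $576d/s\le\gamma$, the two terms in the definition of $a_p$ give
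$$W_p\le\gamma\,n_p\qquad\text{and}\qquad W_p\,r_p\le\gamma\,\varphi\qquad(p\in P').\tag{3}$$

Let $A,D>0$. Suppose $f:P\to\mathbb R$ satisfies $\sum_p|f(p)|\le A$, and that $W_p|f(p)|\le D$ always holds for $p\in P'$. We claim that
$$\Pr\Big[\Big|\sum_{p\in P}(W_p-1)f(p)\Big|>2\varepsilon A\Big]\le2\exp\Big(-\frac{\varepsilon^2A}{5D}\Big).\tag{4}$$

To see this, let $X_b$ be the sum of $W_pf(p)$ over the points $p\in P'$ with home $b$. The $X_b$ are independent. A bucket reports at most one point, so $|X_b|\le D$. By Lemma 1,
$$\sum_b\mathbb EX_b^2\le D\sum_b\mathbb E|X_b|\le2DA,
\qquad
\Big|\sum_b\mathbb EX_b-\sum_{p\in P'}f(p)\Big|\le\varepsilon A .$$
Bernstein's inequality with $K=2D$, $V=2DA$ and $\lambda=\varepsilon A$ now gives (4).

We apply (4) to two families of functions.

1. **Clusters.** Let $f$ be the indicator of a cluster $C$. By (3) we may take $A=|C|$ and $D=\gamma|C|$. Except with probability $2e^{-R}$,
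$$\Big|\sum_{p\in C}(W_p-1)\Big|\le2\varepsilon|C|.\tag{5}$$

2. **Center sets.** Let $f_Z(p)=\mathrm{dist}(p,Z)-\mathrm{dist}(z_p,Z)$, so that $|f_Z(p)|\le r_p$. By (1) and (3) we may take $A=2\,\mathrm{OPT}=2k\varphi$ and $D=\gamma\varphi$. Except with probability $2e^{-2kR}$,
$$\Big|\sum_{p\in P}(W_p-1)f_Z(p)\Big|\le4\varepsilon\,\mathrm{OPT}.\tag{6}$$

There are at most $N$ clusters and $N^k$ center sets. The total failure probability, including that of (2), is therefore at most
$$N2^{-R}+2Ne^{-R}+2N^ke^{-2kR}\le5N2^{-R}<\frac1{100N}.$$

Assume that nothing fails, and let $Z$ be any center set. By the triangle inequality and (1),
$$\sum_{p\in P}\mathrm{dist}(z_p,Z)\le2\,\mathrm{OPT}+\mathrm{cost}(P,Z)\le3\,\mathrm{cost}(P,Z).\tag{7}$$
Write $\mathrm{dist}(p,Z)=f_Z(p)+\mathrm{dist}(z_p,Z)$. The second term is constant on each cluster, so (5), (6) and (7) give
$$\Big|\sum_{p\in P}(W_p-1)\,\mathrm{dist}(p,Z)\Big|\le4\varepsilon\,\mathrm{OPT}+2\varepsilon\sum_{p\in P}\mathrm{dist}(z_p,Z)\le10\varepsilon\,\mathrm{cost}(P,Z).$$
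Thus the output is a $10\varepsilon$-coreset.

## 4. Size, space and time

**Size.** There are $(L+1)R\cdot4ks=O(kd^3L^3/\varepsilon^2)$ buckets, and each contributes at most one point.

**Space.** A bucket stores $O(dL)$ counters and $t+1=O(dL)$ coefficients, each of $O(dL)$ bits. A table needs $O(dL)$ more bits for $v,h,g$. The total is $O(kd^5L^5/\varepsilon^2)$ bits.

**Updates.** An update visits one bucket in each of the $O(dL^2)$ tables. Computing the cell takes one addition and one bit mask. Evaluating $h$ and $g$ takes $O(1)$ operations, evaluating $u$ takes $O(t)$, and finding the bit length by binary search takes $O(\log(2dL))$. The total is $O(dL^2\log(dL/\varepsilon))$.

**Output.** For each reported point we look up its $(L+1)R$ loads to find its home. We compute its weight to relative error $\varepsilon$ by repeated squaring with $O(dL)$-bit precision. All weights are positive, so this rounding changes every cost by a factor in $1\pm\varepsilon$. The total time is $\mathrm{poly}(d,k,L,1/\varepsilon)$.

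Running the algorithm with $\varepsilon/20$ in place of $\varepsilon$ proves the Theorem. ∎

## 5. A refinement for constant failure probability

This section is not needed for the Theorem. It shows that fewer tables suffice for success probability $0.99$.

**Proposition.** *With success probability $0.99$, the same algorithm achieves size $O(kd^2L^2\varepsilon^{-2}\log(k/\varepsilon))$ and space $O(kd^4L^4\varepsilon^{-2}\log(k/\varepsilon))$ bits. It uses $O(L\log(k/\varepsilon)\log(dL/\varepsilon))$ word operations per update, after reading the point.*

In particular, the update time is $\tilde O(dL^2)$ even if each word operation is charged $\tilde O(dL)$.

*Proof.* Keep $s$ and $t$, but use only $\lceil\log_2(1/\delta)\rceil$ tables per level, where $\delta=\varepsilon/(4800k)$. The resource bounds follow as in Section 4. If $\mathrm{OPT}=0$, the earlier argument applies with a union bound over at most $k$ points.

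Otherwise call $p$ *bad* if (2) fails. By the proof of Lemma 3, this has probability at most $\delta$. If the weights of bad points are replaced by $1$, Section 3.4 applies with those points removed from $P'$. It gives error $10\varepsilon$ except with probability $1/(100N)\le1/200$.

It remains to bound the effect of this replacement. By (7), $n_p\,\mathrm{dist}(z_p,Z)\le3\,\mathrm{cost}(P,Z)$. Hence, for every center set $Z$,
$$\mathrm{dist}(p,Z)\le\sigma_p\,\mathrm{cost}(P,Z),\qquad\text{where }\sigma_p=\frac{r_p}{\mathrm{OPT}}+\frac3{n_p}.$$
By (1), $\sum_p\sigma_p\le2+3|F|\le8k$. By Lemma 1, $\mathbb E|W_p-1|\le3$ for every choice of the shifts and of $h,g$. Therefore
$$\mathbb E\sum_{p\text{ bad}}|W_p-1|\,\sigma_p\le24k\delta=\varepsilon/200 .$$
By Markov's inequality the sum is at most $\varepsilon$, except with probability $1/200$. The output is then an $11\varepsilon$-coreset, and we rescale $\varepsilon$. ∎
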